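# A direct proof of Bourin's subadditivity inequality for normal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourin proved that $\|f(|A+B|)\|\le\|f(|A|)+f(|B|)\|$ for normal matrices $A,B$, every concave $f:[0,\infty)\to[0,\infty)$ and every symmetric norm. His proof is a reduction to the Bourin–Uchiyama theorem for positive matrices. We give a one-page proof that does not pass through the positive case. It uses summation by parts, interlacing of singular values and the Cauchy–Schwarz inequality. The same argument gives a version for arbitrary matrices and answers a question of Bourin about positive linear maps.

## 1. Introduction

Let $M_n$ denote the complex $n\times n$ matrices. For $X\in M_n$, put $|X|=(X^*X)^{1/2}$, and let $s_1(X)\ge\dots\ge s_n(X)$ be the singular values. A norm is *symmetric* if $\|UXV\|=\|X\|$ for all unitaries $U,V$. Examples are the Ky Fan norms $\|X\|_{(k)}=s_1(X)+\dots+s_k(X)$.

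**Theorem 1** (Bourin [5, Theorem 2.1]). *Let $A,B\in M_n$ be normal and let $f:[0,\infty)\to[0,\infty)$ be concave. Then, for every symmetric norm,*
$$\|f(|A+B|)\|\le\|f(|A|)+f(|B|)\|.$$

### Previous proofs

For positive semidefinite $A,B$, the trace norm case is Rotfel'd's inequality. Ando and Zhan [1] treated all symmetric norms when $f$ is operator concave. Bourin and Uchiyama [6], building on Uchiyama [9] and Kosem [7], treated all concave $f$. For normal matrices, Bourin first proved the theorem when $f(e^t)$ is convex [4], and then in general [5].

The proofs of Theorem 1 known to me have two stages.

1. **The positive case.** The proof in [6] derives the Ando–Zhan theorem from Hansen's operator inequality and a majorization from [9]. It then passes to inverse functions, approximates angle functions by such inverses, deduces Kosem's theorem for convex functions, and returns to concave functions. Audenaert and Aujla [2] gave a proof without operator concavity. It uses their "dominated majorization", approximation by angle functions, a convexity argument in the position of the angle, and a block-matrix majorization.

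2. **The reduction to the positive case** [5]. One doubles the dimension to make $A,B$ Hermitian, and splits them into positive and negative parts. One then compares $|A+B|$ with $(A_++B_+)\oplus(A_-+B_-)$, applies the positive case to each summand, and recombines the results with two block-matrix lemmas.

### What is new

Section 2 replaces both stages by one lemma about sums of rank-one matrices. Its proof uses no operator concavity, angle functions, approximation or block matrices. Concavity is applied only to real numbers, and the Bourin–Uchiyama theorem comes out as a special case.

The individual devices are familiar. Tangent lines followed by summation by parts give the classical proof of the Hardy–Littlewood–Pólya–Karamata inequality. Discarding the large terms as a low-rank perturbation is used, for instance, by Li [8, §2.1] for $f(t)=\min(t,c)$ and Schatten norms. Cauchy–Schwarz is the usual tool for $f(t)=t$; see [6, §3]. The new point is that summation by parts tells us *how many* terms to discard for a general $f$. That number then determines projections on which to test the right-hand side.

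Section 3 gives two further consequences of the lemma, which I have not found in the literature. They are not needed for Theorem 1.

### Standard facts

Besides the spectral and singular value decompositions, we use three textbook facts (see [3, Chapters III and IV]).

- **(A) Ky Fan dominance.** If $\|X\|_{(k)}\le\|Y\|_{(k)}$ for all $k$, then $\|X\|\le\|Y\|$ for every symmetric norm.
- **(B) Ky Fan's maximum principle.** If $X\ge0$ and $P$ is an orthogonal projection of rank at most $k$, then $\operatorname{Tr}PX\le\|X\|_{(k)}$.
- **(C) Interlacing.** If $\operatorname{rank}(X-Y)\le r$, then $s_{r+j}(X)\le s_j(Y)$ for $1\le j\le n-r$.

Throughout, $f:[0,\infty)\to[0,\infty)$ is concave. We assume neither $f(0)=0$ nor continuity at $0$. The right derivative $f'$ is finite and nonincreasing on $(0,\infty)$, and
$$f(t)\le f(a)+f'(a)(t-a)\qquad(a>0,\ t\ge0).\tag{1}$$
Taking $t\to\infty$ and $t=0$ gives $0\le f'(a)\le f(a)/a$. By (1) again, $f$ is nondecreasing and $f(t)/t$ is nonincreasing.

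## 2. The proof

**Lemma.** *Let $a_1\ge\dots\ge a_N\ge0$, let $u_i,v_i\in\mathbb C^n$ be unit vectors, and put*
$$S=\sum_{i=1}^N a_i\,u_iv_i^*,\qquad F=\sum_{i=1}^N f(a_i)\,u_iu_i^*,\qquad G=\sum_{i=1}^N f(a_i)\,v_iv_i^*.$$
*Then $\|f(|S|)\|_{(k)}\le\|F\|_{(k)}^{1/2}\,\|G\|_{(k)}^{1/2}$ for $1\le k\le\min(n,N)$.*

*Proof.* Write $s_j=s_j(S)$. Since $f$ is nondecreasing, the left side is $\sum_{j\le k}f(s_j)$. Assume first that $a_k>0$, and put $\mu=f(a_k)/a_k$.

**Step 1: choose a cut.** Let $\delta_q=\sum_{q<j\le k}(s_j-a_j)$ for $0\le q\le k$, and let $\delta_r$ be the largest of these numbers. Put $d_j=f'(a_j)$ for $1\le j\le k$, $d_0=0$ and $d_{k+1}=\mu$. Then $d_0\le d_1\le\dots\le d_{k+1}$. By (1) and summation by parts,
$$\sum_{j\le k}\bigl(f(s_j)-f(a_j)\bigr)\le\sum_{j\le k}d_j(s_j-a_j)=\sum_{q=0}^{k}(d_{q+1}-d_q)\,\delta_q\le\mu\,\delta_r.\tag{2}$$

**Step 2: discard the first $r$ terms.** Let $R=\sum_{i>r}a_iu_iv_i^*$. Choose orthonormal bases $(x_j)$ and $(y_j)$ with $x_j^*Ry_j=s_j(R)$. Let $P$ and $Q$ be the orthogonal projections onto
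$$\operatorname{span}(u_1,\dots,u_r,x_1,\dots,x_{k-r})\quad\text{and}\quad\operatorname{span}(v_1,\dots,v_r,y_1,\dots,y_{k-r}).$$
Both have rank at most $k$. The numbers $p_i=\|Pu_i\|\,\|Qv_i\|$ lie in $[0,1]$, and $p_i=1$ for $i\le r$. Since $\operatorname{rank}(S-R)\le r$, fact (C) and Cauchy–Schwarz give
$$\sum_{r<j\le k}s_j\le\sum_{j\le k-r}x_j^*Ry_j\le\sum_{i>r}a_i\sum_{j\le k-r}|x_j^*u_i|\,|v_i^*y_j|\le\sum_{i>r}a_ip_i.$$
Subtracting $\sum_{r<i\le k}a_i$, and using $p_i=1$ for $i\le r$, we get
$$\delta_r\le\sum_{i>k}a_ip_i-\sum_{i\le k}a_i(1-p_i).\tag{3}$$

**Step 3: combine.** Since $f(t)/t$ is nonincreasing and $f(0)\ge0$, we have $\mu a_i\le f(a_i)$ for $i>k$ and $\mu a_i\ge f(a_i)$ for $i\le k$. Hence (2) and (3) give
$$\sum_{j\le k}f(s_j)\le\sum_{i\le k}f(a_i)+\sum_{i>k}f(a_i)p_i-\sum_{i\le k}f(a_i)(1-p_i)=\sum_{i=1}^Nf(a_i)\,\|Pu_i\|\,\|Qv_i\|.$$
By Cauchy–Schwarz, the last sum is at most $(\operatorname{Tr}PF)^{1/2}(\operatorname{Tr}QG)^{1/2}$. Fact (B) now proves the claim.

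Finally, suppose that $a_k=0$, and let $l<k$ be the number of nonzero $a_i$. Then $s_j=a_j=0$ for $l<j\le k$. If $l\ge1$, the case $N=k=l$, already proved, gives $\sum_{j\le l}f(s_j)\le\sum_{i\le l}f(a_i)$. So in all cases $\sum_{j\le k}f(s_j)\le\sum_{i\le k}f(a_i)$. This last sum is at most $\|F\|_{(k)}$, by (B) for the projection onto $\operatorname{span}(u_1,\dots,u_k)$. Likewise it is at most $\|G\|_{(k)}$. ∎

**Proof of Theorem 1.** Take spectral decompositions in orthonormal eigenbases,
$$A=\sum_{i=1}^{n}z_i\,v_iv_i^*,\qquad B=\sum_{i=n+1}^{2n}z_i\,v_iv_i^*.$$
Write $z_i=a_i\omega_i$ with $a_i\ge0$ and $|\omega_i|=1$, and put $u_i=\omega_iv_i$. Relabel the $2n$ terms so that the $a_i$ are nonincreasing. In the Lemma we then have $S=A+B$ and $F=G=f(|A|)+f(|B|)$. So the inequality holds for every Ky Fan norm, and by (A) for every symmetric norm. ∎

The proof is the same for any finite number of normal summands.

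## 3. Further consequences of the Lemma

### Arbitrary matrices

The case $f(t)=t$ of the next result is well known; see [6, (4)].

**Theorem 2.** *For all $A_1,\dots,A_m\in M_n$ and every symmetric norm,*
$$\Bigl\|f\Bigl(\Bigl|\sum_l A_l\Bigr|\Bigr)\Bigr\|\le\Bigl\|\sum_l f(|A_l^*|)\Bigr\|^{1/2}\,\Bigl\|\sum_l f(|A_l|)\Bigr\|^{1/2}.$$

*Proof.* Apply the Lemma to the $mn$ terms of the singular value decompositions of the $A_l$. Then $S=\sum A_l$, $F=\sum f(|A_l^*|)$ and $G=\sum f(|A_l|)$.

Let $F^\downarrow$ and $G^\downarrow$ be the diagonal matrices of eigenvalues of $F$ and $G$, in nonincreasing order. For $\tau>0$ and $1\le k\le n$,
$$2\|f(|S|)\|_{(k)}\le\tau\|F\|_{(k)}+\tau^{-1}\|G\|_{(k)}=\|\tau F^\downarrow+\tau^{-1}G^\downarrow\|_{(k)}.$$
By (A) and the triangle inequality, $2\|f(|S|)\|\le\tau\|F\|+\tau^{-1}\|G\|$. Now take the infimum over $\tau$. ∎

### Expansive congruences and positive maps

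For $c\ge1$ we have $f(ct)\le cf(t)$. Let $w_1,\dots,w_N\in\mathbb C^d$ be unit vectors, and let $z_i\in\mathbb C$ and $c_i\ge1$. The Lemma, with coefficients $c_i|z_i|$, gives
$$\Bigl\|f\Bigl(\Bigl|\sum_i c_iz_i\,w_iw_i^*\Bigr|\Bigr)\Bigr\|_{(k)}\le\Bigl\|\sum_i c_if(|z_i|)\,w_iw_i^*\Bigr\|_{(k)}\qquad(k\le\min(d,N)).\tag{4}$$

If $Z\in M_n$ is expansive, meaning $Z^*Z\ge I$, then $\|Z^*v\|\ge1$ for every unit vector $v$. Thus $Z^*vv^*Z=c\,ww^*$ with $w$ a unit vector and $c\ge1$. So (4) and (A) also prove Theorems 3.1 and 3.3 of [5]: for normal $A_l$ and expansive $Z_l$,
$$\Bigl\|f\Bigl(\Bigl|\sum_l Z_l^*A_lZ_l\Bigr|\Bigr)\Bigr\|\le\Bigl\|\sum_l Z_l^*f(|A_l|)Z_l\Bigr\|.$$

After stating this result, Bourin [5, §3] asks which positive linear maps have property (a) below.

**Theorem 3.** *For a positive linear map $\Phi:M_n\to M_d$, the following are equivalent.*

*(a) $\|f(|\Phi(X)|)\|\le\|\Phi(f(|X|))\|$ for all normal $X$, all concave $f:[0,\infty)\to[0,\infty)$ and all symmetric norms.*

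*(b) $\operatorname{Tr}\Phi(I)\ge d$, and $\operatorname{Tr}\Phi(E)\ge\operatorname{rank}\Phi(E)$ for every rank-one orthogonal projection $E$.*

*Proof.* Assume (a), and use the trace norm. The choice $f\equiv1$ gives the first condition in (b). The choice $X=E$ and $f(t)=\min(t/\varepsilon,1)$, with $\varepsilon>0$ small, gives the second.

Assume (b). We use a standard decomposition into vectors of equal length. Let $H=\sum_{j=1}^{\rho}\lambda_je_je_j^*\ge0$ have rank $\rho\ge1$, with the $e_j$ orthonormal. Let $\zeta$ be a primitive $\rho$-th root of unity. Then
$$H=\frac{\operatorname{Tr}H}{\rho}\sum_{l=1}^{\rho}w_lw_l^*,\qquad\text{where }\ w_l=(\operatorname{Tr}H)^{-1/2}\sum_{j=1}^{\rho}\zeta^{jl}\sqrt{\lambda_j}\,e_j,$$
and each $w_l$ is a unit vector.

Apply this to each nonzero $\Phi(E)$, where $E$ runs through the $n$ rank-one projections of a spectral decomposition of $X$. By (b), we obtain unit vectors $w_1,\dots,w_N$ with $N\ge1$, numbers $c_i\ge1$, and eigenvalues $z_i$ of $X$ such that
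$$\Phi(X)=\sum_{i=1}^N c_iz_i\,w_iw_i^*,\qquad\Phi(f(|X|))=\sum_{i=1}^N c_if(|z_i|)\,w_iw_i^*.$$
Thus (4) gives the required Ky Fan inequality for $k\le\min(d,N)$.

If $N<k\le d$, put $g=f-f(0)$, which is again nonnegative and concave. Both $g(|\Phi(X)|)$ and $\Phi(f(|X|))$ have rank at most $N$. Using (4) for $g$, together with $k\le d\le\operatorname{Tr}\Phi(I)$, we get
$$\begin{aligned}\|f(|\Phi(X)|)\|_{(k)}&=kf(0)+\|g(|\Phi(X)|)\|_{(N)}\\&\le f(0)\operatorname{Tr}\Phi(I)+\operatorname{Tr}\Phi(g(|X|))\\&=\operatorname{Tr}\Phi(f(|X|))=\|\Phi(f(|X|))\|_{(k)}.\end{aligned}$$
Now (A) gives (a). ∎
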